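\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\Lo}{\Lambda_{\mathrm{out}}}
\newcommand{\Li}{\Lambda_{\mathrm{in}}}
\newcommand{\Zo}{Z_{\mathrm{op}}}
\newcommand{\Zc}{Z_{\mathrm{cl}}}
\newcommand{\tT}{\widetilde\Theta}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
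\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The Kreiss Matrix Theorem on Metric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34B45, 47D06, 47B44, 47A25}
\keywords{Differential operators on metric graphs, contraction semigroups, resolvent conditions, similarity to a self-adjoint operator}

\begin{document}

\begin{abstract}
We determine all boundary conditions for which an evolution equation with constant coefficients on a finite metric graph is well posed in $L^2$. The order and the type of the equation may vary from edge to edge, and the graph need not be compact. We prove that the first Hille--Yosida inequality alone forces the operator to generate a contraction semigroup with respect to an equivalent scalar product. In particular, we characterize the Laplace operators on an arbitrary finite graph which are similar to self-adjoint operators, and those for which the Schr\"odinger equation is well posed.
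\end{abstract}

\maketitle

\section{Introduction}

An evolution equation on a metric graph consists of a differential equation on every edge and of linear conditions coupling the boundary values. The first question about such an equation is which couplings give rise to a semigroup.

Contraction semigroups can be recognized by an integration by parts. For Laplace operators this was done by Kostrykin, Potthoff, and Schrader \cite{KPS}, who described all m-dissipative realizations and gave a sufficient condition for m-accretivity. The latter description was completed in \cite{H1}. Analogous results are known for the Airy equation \cite{MNS} and for port-Hamiltonian systems of any order \cite{LZM}. However, the integration by parts refers to one particular norm, and most well-posed problems escape it.

General boundary conditions are understood for first order systems \cite{JMZ} and for the heat and wave equations, see \cite{EK}, \cite{HM}, and especially Hussein's article \cite{H2}. In these cases well-posedness can be decided at the vertices. Dispersive equations are different. A wave of high frequency crosses a finite edge many times in a unit of time, so that the whole graph and the lengths of its edges enter the problem. The same difficulty arises in the question, studied by Hussein, Krej\v{c}i\v{r}\'ik, and Siegl \cite{HKS}, of which Laplace operators are similar to self-adjoint ones. Sufficient conditions are given in \cite{HKS}, and star graphs are treated completely in \cite{H2}. To our knowledge both problems have remained open for general graphs.

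For equations on the whole line there is a classical answer. The matrix theorem of Kreiss \cite{Kreiss}, applied to the symbol, shows that three properties of an operator $L$ are equivalent: the bound $\|(\lambda-L)^{-1}\|\le C/\Re\lambda$, the boundedness of $\e^{tL}$, and its contractivity for an equivalent scalar product. For general Hilbert space operators no two of them are equivalent \cite{EZ}, \cite{Packel}. Nor is it enough that boundary conditions are perturbations of finite rank: a rank one perturbation of a unitary operator may have linear resolvent growth without being similar to a normal operator \cite{NT}. The general similarity criteria \cite{Naboko} involve integrals of the resolvent applied to every vector. Pointwise tests are known for contractions with finite defects \cite{BN}, and they follow from the matrix theorem whenever there is a Riesz basis of invariant subspaces of bounded dimension.

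Our main result is that the theorem of Kreiss holds on every finite metric graph, for equations of arbitrary orders and for arbitrary boundary conditions. Thus, up to a change of the scalar product and a factor $\e^{\omega t}$, contraction semigroups are the only semigroups which occur, and well-posedness is equivalent to one inequality for an explicit finite matrix. For the Schr\"odinger equation we deduce that well-posedness depends on the lengths only through their rational relations. For the Feller generators of \cite{KPS}, on simple compact graphs with generic lengths and no vertices of degree two, we show that the spectrum is real exactly when the diffusion is reversible.

The article is organized as follows. Section~\ref{sec:main} contains the notation and the main results. In Section~\ref{sec:res} we describe the resolvent. Each wave on an edge has its own spectral scale, and only finitely many scales occur. In Section~\ref{sec:local} we prove a bound for the functional calculus on one spectral window of a given scale. In Section~\ref{sec:glue} the windows are put together, one scale after another. Sections~\ref{sec:schr} and~\ref{sec:feller} are devoted to Laplace operators. Infinite graphs and dynamic (Wentzell) boundary conditions are not considered.

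\section{Differential Operators on Metric Graphs. Main Results}\label{sec:main}

A finite metric graph has a finite set $\cI$ of internal edges $I_j=[0,a_j]$ and a finite set $\cE$ of external edges $I_j=[0,\infty)$. We set $\cH=\bigoplus_jL^2(I_j)$. To each edge we attach a complex polynomial $p_j$ of degree $n_j\ge1$.

\begin{assumption}\label{ass}
$\Re p_j(\ii\xi)\le0$ for all $\xi\in\R$ and all $j$.
\end{assumption}

This assumption is in force throughout. Up to an additive constant it says that $\partial_t\psi=p_j(\partial_x)\psi$ is well posed on the line. The polynomials $\mu^2$, $\pm\ii\mu^2$, $\pm\mu^3$, $\pm\mu$ give the heat, Schr\"odinger, Airy, and transport equations. In the variables $u_t\pm u_x$ and $u_t\pm\ii u_{xx}$, a string and a beam are pairs of such edges.

For $\psi\in\bigoplus_jH^{n_j}(I_j)$ let $[\psi]$ be the vector of the derivatives of $\psi_j$ of orders $0,\dots,n_j-1$ at all finite endpoints. It belongs to a finite-dimensional space $\cK$. For an \emph{arbitrary} subspace $\cM\subset\cK$ we define
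\[
(L\psi)_j=p_j(d/dx)\psi_j,\qquad \operatorname{Dom}L=\{\psi\mid[\psi]\in\cM\}.
\]
This operator is closed and densely defined. We write $R(\lambda)=(\lambda-L)^{-1}$.

\begin{theorem}\label{thm:main}
The following statements are equivalent:
\begin{itemize}
\item[(i)] $L$ generates a bounded strongly continuous semigroup;
\item[(ii)] the open right half-plane belongs to the resolvent set of $L$, and
\begin{equation}\label{kreiss}
\sup_{\Re\lambda>0}\ \Re\lambda\,\|R(\lambda)\|<\infty;
\end{equation}
\item[(iii)] $L$ generates a contraction semigroup with respect to an equivalent scalar product on $\cH$.
\end{itemize}
\end{theorem}

\subsection{Well-posed boundary conditions}
Let $\Re\lambda>0$. By Assumption~\ref{ass} the equation $p_j(\mu)=\lambda$ has no imaginary roots. We exclude the finitely many $\lambda$ for which a root is multiple. A \emph{channel} is a pair $c=(j,\mu)$ with $p_j(\mu)=\lambda$. If $\Re\mu<0$, we say that $c$ leaves the left end of $I_j$ and arrives at the right end, and conversely if $\Re\mu>0$. A channel is \emph{outgoing} if it leaves a finite endpoint and \emph{incoming} if it arrives at one. Channels on internal edges are both.

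Let $\nu_c=\pm\mu$, with the sign chosen so that $\Re\nu_c>0$, and let $q_c$ be a square root of $d\nu_c/d\lambda=\pm1/p_j'(\mu)$. Set
\[
z_c=\begin{cases}\e^{-a_j\nu_c},&j\in\cI,\\0,&j\in\cE,\end{cases}
\qquad
w_c=|q_c|\Big(\frac{1-|z_c|^2}{2\Re\nu_c}\Big)^{1/2}.
\]
Write $\cM=\Ker\Lambda$ with a surjective matrix $\Lambda$. For an outgoing channel $c$, place the vector $q_c(1,\mu,\dots,\mu^{n_j-1})$ at the endpoint which $c$ leaves, put zeros at all other endpoints, and apply $\Lambda$. These columns form a matrix $\Lo(\lambda)$. Using incoming channels and the endpoints of arrival we obtain $\Li(\lambda)$. Let $Z$ be the matrix from outgoing to incoming channels with entries $z_c\delta_{cc'}$. Whenever the inverses exist, we put
\[
S=-\Lo^{-1}\Li,\qquad \Theta=-(\Lo+\Li Z)^{-1}\Li .
\]
If both exist, then $\Theta=(1-SZ)^{-1}S$.

\begin{theorem}\label{thm:gen}
The operator $L$ generates a strongly continuous semigroup if and only if, for all sufficiently large $\omega$, the matrix $\Lo+\Li Z$ is square and invertible for $\Re\lambda>\omega$ and
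\begin{equation}\label{crit}
\sup_{\Re\lambda>\omega}\ \max_{c,c'}\ \Re\lambda\;w_cw_{c'}|\Theta_{cc'}|<\infty .
\end{equation}
In this case $\|\e^{tL}\|\le\e^{\omega t}$ for some $\omega$ and some equivalent scalar product.
\end{theorem}

Bounded potentials do not affect the generator property and may be added freely. We call an edge \emph{parabolic} if the leading coefficient of $\xi\mapsto p_j(\ii\xi)$ has negative real part.

\begin{corollary}\label{cor:alg}
Assume that every internal edge is parabolic or of first order. The external edges are arbitrary. Then $L$ generates a strongly continuous semigroup if and only if $S(\lambda)$ exists and remains bounded as $\lambda\to+\infty$.
\end{corollary}

These three results are proved in Section~\ref{sec:glue}. In general \eqref{crit} cannot be replaced by an algebraic condition, since it may depend on Diophantine properties of the lengths (Example~\ref{ex:dio}).

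\subsection{Laplace operators}
As in \cite{KPS}, let $\Delta(A,B)$ be the operator $d^2/dx^2$ with the boundary conditions $A\underline\psi+B\underline\psi'=0$. Here $\underline\psi$ and $\underline\psi'$ list the values and the inward derivatives at the finite endpoints, $A$ and $B$ are square, and $(A,B)$ has maximal rank. (For any other number of conditions the resolvent set is empty \cite{HKS}.) Put
\[
\fS(k)=-(A+\ii kB)^{-1}(A-\ii kB),\qquad k=\kappa+\ii y .
\]
We define three block diagonal matrices $T(\zeta)$, $G(k)$, $D_y$, where $\zeta\in\C^\cI$ and $y>0$. At the endpoint of an external edge their entries are $0$, $1/(2y)$, $1$. At the two endpoints of $j\in\cI$ their blocks are, respectively,
\[
\begin{pmatrix}0&\e^{\ii\zeta_j}\\ \e^{\ii\zeta_j}&0\end{pmatrix},\qquad
\e^{-ya_j}\begin{pmatrix}y^{-1}\sinh ya_j&\kappa^{-1}\sin\kappa a_j\\ \kappa^{-1}\sin\kappa a_j&y^{-1}\sinh ya_j\end{pmatrix},\qquad
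\min(1,y)^{1/2}\begin{pmatrix}1&0\\0&1\end{pmatrix}.
\]
Let $a=(a_j)_{j\in\cI}$.

\begin{theorem}\label{thm:sim}
The operator $\Delta(A,B)$ is similar to a self-adjoint operator if and only if the matrix $A+\ii kB+(A-\ii kB)T(ka)$ is invertible and
\[
\frac{|\kappa|y}{|k|}\,\Big\|G(k)^{1/2}\big(A+\ii kB+(A-\ii kB)T(ka)\big)^{-1}(A-\ii kB)G(k)^{1/2}\Big\|
\]
is bounded for $y>0$, $\kappa\ne0$. The same condition with $\kappa>0$ characterizes the case where $\ii\Delta(A,B)$ generates a bounded semigroup.
\end{theorem}

Let $V_a$ be the space of all $\theta\in\R^\cI$ which satisfy every homogeneous linear relation over $\mathbb Q$ satisfied by $a$.

\begin{theorem}\label{thm:schr}
The following statements are equivalent:
\begin{itemize}
\item[(i)] $\ii\Delta(A,B)$ generates a strongly continuous semigroup;
\item[(ii)] $\ii\Delta(A,B)$ generates a strongly continuous group;
\item[(iii)] the limit $\fS_\infty=\lim_{k\to\infty}\fS(k)$ exists, and $\Delta(1-\fS_\infty,1+\fS_\infty)$ is similar to a self-adjoint operator;
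\item[(iv)] the limit $\fS_\infty$ exists, and
\[
D_y\big(1-\fS_\infty T(\theta+\ii ya)\big)^{-1}\fS_\infty D_y
\]
exists and is bounded for $\theta\in V_a$, $y>0$.
\end{itemize}
If they hold for the lengths $a$, then they hold for all lengths $a'\in V_a$. In particular, if they hold for one rationally independent choice of lengths, they hold for all lengths.
\end{theorem}

Finally, consider the conditions which define Feller semigroups in \cite[Section~6]{KPS}: $\psi$ is continuous at every vertex $v$, and
\begin{equation}\label{feller}
\sum_{j\ni v}p_{v,j}\,\psi_j'(v)=\gamma_v\psi(v),\qquad p_{v,j}>0,\quad\gamma_v\ge0,
\end{equation}
with derivatives directed into the edges. We call them \emph{reversible} if Kolmogorov's criterion holds: for every cycle, the product of the numbers $p_{v,j}$, where $j$ is the edge by which the cycle leaves $v$, is the same for both orientations.

\begin{theorem}\label{thm:feller}
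Assume that the graph is compact, has no loops, multiple edges, or vertices of degree two, and has rationally independent lengths. For the Laplace operator $\Delta$ with the conditions \eqref{feller} the following statements are equivalent:
\begin{itemize}
\item[(i)] the conditions are reversible;
\item[(ii)] $\Delta$ is similar to a self-adjoint operator;
\item[(iii)] $\ii\Delta$ generates a strongly continuous semigroup;
\item[(iv)] the spectrum of $\Delta$ is real.
\end{itemize}
\end{theorem}

Theorems~\ref{thm:sim} and~\ref{thm:schr} are proved in Section~\ref{sec:schr}, and Theorem~\ref{thm:feller} in Section~\ref{sec:feller}.

\section{The Resolvent}\label{sec:res}

We always write $\lambda=\sigma+\ii\tau$. The symbols $\lesssim$ and $\asymp$ denote inequalities up to constants depending only on $L$. For functions $u,v$ we set $(u\otimes v)f=u\int vf$.

The operator $L_0=\bigoplus_jp_j(d/dx)$ on $\bigoplus_jL^2(\R)$ is normal, and its spectrum lies in the closed left half-plane. Let $R_0(\lambda)$ be the compression of its resolvent to $\cH$. Then $\|R_0(\lambda)\|\le1/\sigma$. For an outgoing channel $c=(j,\mu)$ let $u_c$ be the function $q_c\e^{-\nu_cd}$ on $I_j$, where $d$ is the distance from the endpoint which $c$ leaves. For an incoming channel define $v_c$ in the same way, using the endpoint of arrival. Both functions have norm $w_c$. The next lemma extends the formula for the Green's function in \cite[Section~3]{KPS}.

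\begin{lemma}\label{lem:res}
Let $\sigma>0$ and let all roots be simple. Then $\lambda$ belongs to the resolvent set if and only if $\Lo+\Li Z$ is invertible, and in this case
\begin{equation}\label{res}
R(\lambda)=R_0(\lambda)+\sum_{c,c'}\Theta_{cc'}\,u_c\otimes v_{c'} .
\end{equation}
\end{lemma}

\begin{proof}
By the residue theorem, the convolution kernel of $(\lambda-p_j(d/dx))^{-1}$ on $\R$ is $\sum q_c^2\e^{-\nu_c|x|}$. The sum runs over $\Re\mu<0$ for $x>0$ and over $\Re\mu>0$ for $x<0$. The square integrable solutions of $\lambda\psi-p(d/dx)\psi=f$ are $\psi=R_0f+\sum\alpha_cu_c$, and for them
\[
\Lambda[\psi]=\Lo\alpha+\Li(Z\alpha+F),\qquad F_c=\int v_cf .
\]
This proves \eqref{res} and the sufficiency. Conversely, let $\lambda$ be in the resolvent set. Then $\Lo+\Li Z$ is injective. It is also surjective: every value of $\Lambda[\psi]$ is attained by some $\psi$, and hence by the homogeneous solution $\psi-R(\lambda)(\lambda-p(d/dx))\psi$.
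\end{proof}

Let $N$ be the least common multiple of the orders $n_j$. We introduce the scales
\[
\rho_{-1}=0,\qquad \rho_l(\tau)=(1+|\tau|)^{l/N},\quad l=0,\dots,N .
\]
For large $|\lambda|$ the roots of $p_j(\mu)=\lambda$ are convergent Laurent series in $\lambda^{-1/n_j}$. Hence the channels can be labelled independently of $\lambda$, and $\nu_c$, $q_c$ continue analytically to $|\arg\lambda|<3\pi/4$. On an edge of order $n$ we have $|\nu_c|\asymp|\lambda|^{1/n}$ and $|\nu_c'|\asymp|\lambda|^{1/n-1}$, and different roots have distance $\asymp|\lambda|^{1/n}$.

\begin{lemma}\label{lem:high}
Let $|\lambda|$ be large, $\sigma>0$, and let $c$ be a channel on an edge of order $n$.
\begin{itemize}
\item[(i)] $\Re\nu_c\gtrsim\sigma|\lambda|^{1/n-1}$. In particular, $\sigma w_c^2\lesssim1$.
\item[(ii)] For each sign of $\tau$ there is $l(c)\in\{-1,0,\dots,N\}$ such that
\[
w_c^2\asymp\big(\sigma+\rho_{l(c)}(\tau)\big)^{-1}\qquad\text{for }\sigma\le|\tau| .
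\]
On internal edges $l(c)/N\ge1-1/n$.
\item[(iii)] If $l(c)\ge0$ and $|\tau|$ is large, then $u_c$, $v_c$, $z_c$ are holomorphic in a disc of radius $\asymp\rho_{l(c)}(\tau)$ around $\ii\tau$. There $\|u_c\|^2,\|v_c\|^2\lesssim1/\rho_{l(c)}(\tau)$ and $|z_c|\lesssim1$.
\item[(iv)] In the resolvent set, $\|R(\lambda)-R_0(\lambda)\|\asymp\max_{c,c'}w_cw_{c'}|\Theta_{cc'}|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The real part of $\nu_c$ is positive on the disc of radius $\sigma/2$ around $\lambda$. The Schwarz lemma gives $\sigma|\nu_c'|\le4\Re\nu_c$.

(ii) Put $s=|\tau|^{1-1/n}$ and $\beta=s\Re\nu_c(\ii\tau)\ge0$. By the series expansion, either $\beta\equiv0$ or $\beta\asymp|\tau|^{m/n}$ with an integer $m\le n$. We claim that $m\ge0$. Suppose that $\beta\to0$, and let $\xi=\Im\mu(\ii\tau)$. Then $|\xi|\to\infty$ and $|p_j(\ii\xi)-\ii\tau|\lesssim\beta$. Hence the polynomial $\Re p_j(\ii\,\cdot)$ vanishes identically, and the equation $p_j(\ii\xi')=\ii\tau$ has a real solution $\xi'=\xi+o(1)$. Since the roots are separated, $\mu=\ii\xi'$, that is, $\beta\equiv0$. This proves the claim.

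By (i) and $|\nu_c'|\asymp1/s$ we have $\Re\nu_c\asymp(\sigma+\beta)/s$. Therefore $w_c^{-2}\asymp\sigma+\beta$ on external edges and $w_c^{-2}\asymp\sigma+\beta+s$ on internal edges.

(iii) Take as radius a small multiple of $\beta$ on external edges and of $\beta+s$ on internal edges. On the disc we have $\Re\nu_c\ge\beta/(2s)$ in the first case and $\Re\nu_c\ge\beta/(2s)-1$ in the second. The bounds follow.

(iv) A homogeneous solution $\psi=\sum\alpha_cu_c$ on the edge satisfies $\|\psi^{(m)}\|\lesssim|\lambda|^{m/n}\|\psi\|$ for $m\le n$, by the equation and interpolation. Apply to $\psi$ the product of the operators $d/dx-\mu'$ over all roots $\mu'$ but the one belonging to $c$. This gives $|\alpha_c|w_c\lesssim\|\psi\|$. Thus the functions $u_c/w_c$ are uniformly linearly independent. The same holds for $v_c/w_c$, and (iv) follows from \eqref{res}.
\end{proof}

\begin{lemma}\label{lem:S}
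Assume that $\|R(\lambda)\|\lesssim1/\lambda$ for large positive $\lambda$. Then $S$ exists for large $|\lambda|$ and is a holomorphic function of $\lambda^{-1/(2N)}$ near zero. In particular, $\|S\|\lesssim1$ and $\|S'\|\lesssim1/|\lambda|$.
\end{lemma}

\begin{proof}
As $\lambda\to+\infty$ we have $Z\to0$ and $\lambda w_c^2\gtrsim1$. By Lemma~\ref{lem:high}(iv), $\Theta$ is bounded. Hence $\Lo=(\Lo+\Li Z)(1+\Theta Z)$ is invertible, and $S=(1+\Theta Z)^{-1}\Theta$ is bounded on the ray. The entries of $S$ are meromorphic in $\lambda^{-1/(2N)}$ near zero, so they have no pole there.
\end{proof}

\begin{lemma}\label{lem:carl}
Let $\Gamma$ be an arc of a real algebraic curve in the open right half-plane, along which a channel $c$ is chosen continuously. Then
\[
\int_\Gamma\Big|\int u_cf\Big|^2|d\lambda|\le C\|f\|^2,
\]
and likewise for $v_c$. The constant depends only on $N$ and on the degree of the curve.
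\end{lemma}

\begin{proof}
Since $q_c^2\,d\lambda=d\nu_c$ and $\nu_c$ is injective, the integral equals $\int_{\nu_c(\Gamma)}|\hat f(\nu)|^2|d\nu|$. Here $\hat f$ is the Laplace transform of $f_j$ or of its reflection. The set $\nu_c(\Gamma)$ lies on a real algebraic curve of bounded degree. By Crofton's formula its length in a disc of radius $r$ is $O(r)$. The claim follows from Carleson's embedding theorem \cite[Chapter~II]{Garnett}.
\end{proof}

\section{Local Estimates}\label{sec:local}

We begin with a scalar substitute for the matrix theorem. Related bounds, with explicit dependence on the degree, can be found in \cite{Vitse}.

\begin{lemma}\label{lem:rat}
Let $\vartheta$ be a rational function of degree at most $d$, vanishing at infinity, with poles in $\Re\zeta<0$. Assume that $|\vartheta(\zeta)|\le(\Re\zeta)^{-b}$ for $\Re\zeta>0$.
\begin{itemize}
\item[(i)] If $b=1/2$, then $\int_{\ii\R}|\vartheta|^2|d\zeta|\le C_d$.
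\item[(ii)] Let $b=1$, let $\chi$ be smooth and supported in $[-1,1]$, and let $H$ be a Banach space valued function, holomorphic near $\{\Re\zeta\le0,\ |\zeta|\le2\}$ and of norm at most one on this set. Then
\[
\Big\|\int_{\ii\R}\chi(\Im\zeta)H(\zeta)\vartheta(\zeta)\,d\zeta\Big\|\le C_d\|\chi\|_{C^2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $\vartheta=P/Q$ with $Q=\prod(\zeta-\zeta_i)$. Let $U$ be the union of the discs $2|\zeta-\zeta_i|<|\zeta+\bar\zeta_i|$. They lie in the left half-plane and have a fixed hyperbolic radius, so that $\int_{\partial U}|d\zeta|/|\Re\zeta|\le C_d$.

Let $\Re\zeta<0$ and $\zeta\notin U$. On the disc $|\zeta'+\bar\zeta|\le|\Re\zeta|/2$ we have $|\zeta'-\zeta_i|\le3|\zeta-\zeta_i|$, and hence $|P(\zeta')|\le2\cdot3^d|Q(\zeta)||\Re\zeta|^{-b}$. Since $|P(\zeta)|$ is at most $4^d$ times the maximum of $|P|$ on that disc, we obtain
\begin{equation}\label{reflect}
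|\vartheta(\zeta)|\le C_d|\Re\zeta|^{-b},\qquad\Re\zeta<0,\quad\zeta\notin U .
\end{equation}

For (i), move the integral of $\vartheta(\zeta)\overline{\vartheta(-\bar\zeta)}$ from $\ii\R$ to $\partial U$ and use \eqref{reflect}. For (ii), extend $\chi$ by $\tilde\chi(x+\ii y)=(\chi(y)-\ii x\chi'(y))\chi_0(x)$, where $\chi_0$ is a fixed cutoff supported in $[-1,1]$ and equal to one near zero. Then $|\bar\partial\tilde\chi|\le C\|\chi\|_{C^2}|x|$. By Stokes' formula the integral is the sum of an integral of $\tilde\chi H\vartheta$ over $\partial U$ and an area integral of $H\vartheta\,\bar\partial\tilde\chi$ over the left half-plane without $U$. Both are bounded by \eqref{reflect}.
\end{proof}

For the rest of this section we assume \eqref{kreiss}. Define
\[
\Omega_{-1}=\{\sigma\le\varepsilon\},\qquad
\Omega_l=\{\sigma\le2^lM\rho_l(\tau)\},\quad l=0,\dots,N-1 .
\]
Here $M$ is a large fixed constant and $\varepsilon>0$ is arbitrarily small. \emph{All estimates will be uniform in $\varepsilon$ and in the size of the matrices $h$ below.} Contours are oriented upwards.

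Fix $l\in\{0,\dots,N-1\}$ and a small constant $\delta>0$. Since $\rho_l$ is Lipschitz continuous, we can choose points $\tau_m$, $m\in\Z$, and a smooth partition of unity $\chi_m$ on $\R$ such that
\[
\tau_{m+1}-\tau_m\asymp r_m:=\delta\rho_l(\tau_m),\qquad
\operatorname{supp}\chi_m\subset[\tau_m-r_m,\tau_m+r_m],
\]
and $|\chi_m^{(i)}|\lesssim r_m^{-i}$ for $i\le2$.

\begin{proposition}\label{prop:local}
There is a constant $C$ such that, for all $m$ and all matrix-valued rational functions $h$ without poles in $\Omega_{l-1}$,
\[
\Big\|\int_{\partial\Omega_{l-1}}\chi_m(\tau)\,h(\lambda)\otimes R(\lambda)\,d\lambda\Big\|
\le C\sup\big\{\|h(\lambda)\|\bigm|\lambda\in\Omega_{l-1},\ |\lambda-\ii\tau_m|\le Cr_m\big\}.
\]
\end{proposition}

We normalize the supremum to one and treat large and bounded $|\tau_m|$ separately.

\subsection{Proof for large $|\tau_m|$}\label{sub:large}

\textbf{1. Rescaling.} Put $r=r_m$, and let $2\sigma_0+\ii\tau_m$ be the point of $\partial\Omega_{l-1}$ at height $\tau_m$. Then $\sigma_0\le r$ if $|\tau_m|$ is large and $\varepsilon$ is small. Over the support of $\chi_m$ the contour lies in $\sigma_0\le\sigma\le4\sigma_0$. We replace it by the line $\sigma=\sigma_0$. By Stokes' formula the error is bounded, because the enclosed area is $O(r\sigma_0)$, while $|\chi_m'|\lesssim1/r$ and $\|R\|\lesssim1/\sigma_0$. From now on we use the variable
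\[
\zeta=(\lambda-\sigma_0-\ii\tau_m)/r,\qquad|\zeta|<8 .
\]
By Lemma~\ref{lem:rat}(ii) with $d=1$, the function $z\mapsto\int\chi_mh(\lambda)(\lambda-z)^{-1}d\lambda$ is bounded for $\Re z\le0$. Since $L_0$ is normal, the contribution of $R_0$ is bounded.

Call a channel \emph{closed} if $l(c)\ge l$ and \emph{open} otherwise. Set
\[
d_c=\big(r/\rho_{l(c)}(\tau_m)\big)^{1/2},\quad b_c=\tfrac12\quad\text{if $c$ is closed},\qquad
d_c=1,\quad b_c=0\quad\text{if $c$ is open}.
\]
Let $D$ denote the diagonal matrix with entries $d_c$, both on outgoing and on incoming channels. Put $\hat u_c=r^{1/2}u_c/d_c$ and $\hat v_c=r^{1/2}v_c/d_c$. It remains to estimate
\begin{equation}\label{rest}
\sum_{c,c'}\int_{\ii\R}\chi_m\,(D\Theta D)_{cc'}\;h\otimes(\hat u_c\otimes\hat v_{c'})\,d\zeta .
\end{equation}
For closed channels $\hat u_c$ and $\hat v_c$ are bounded and holomorphic in $|\zeta|<8$, by Lemma~\ref{lem:high}(iii) and the smallness of $\delta$. For open channels Lemma~\ref{lem:carl} bounds the norms of $\int\hat u_cf$ and $\int\hat v_cf$ in $L^2([-\ii,\ii])$ by $C\|f\|$. By summation over components this also holds for vectors $f$ with entries in $\cH$. Finally, \eqref{kreiss} and Lemma~\ref{lem:high}(ii),(iv) give
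\begin{equation}\label{entries}
|(D\Theta D)_{cc'}|\lesssim(\Re\zeta)^{-b_c-b_{c'}},\qquad|\zeta|<8,\quad\Re\zeta>0,
\end{equation}
with a constant independent of $M$.

\textbf{2. Removing the open channels from $Z$.} Split $Z=\Zo+\Zc$ into its open and closed parts. If $l=0$, then $\Zo=0$. Otherwise Lemma~\ref{lem:high}(i),(ii) shows that $\Re\nu_c\gtrsim M$ for open internal channels and $\Re\zeta\ge0$. Hence $\|\Zo\Theta\Zo\|\le\|\Zo\|/2$, and more precisely the open block of $\Theta$ times $\Zo$ has norm at most $1/2$, once $M$ is large. Therefore $1-S\Zc=(1-SZ)(1+\Theta\Zo)$ is invertible for $\Re\zeta\ge0$. The matrix $\tT=(1-S\Zc)^{-1}S$ satisfies
\begin{equation}\label{two}
\tT=\Theta-\Theta Y\Theta,\qquad\Theta=\tT+\tT Y'\tT,
\end{equation}
where $Y=\Zo(1+\Theta\Zo)^{-1}$ and $Y'=\Zo+\Zo\Theta\Zo$. Both $Y$ and $Y'$ are bounded and have nonzero entries only between open channels. By the first identity, $\tT$ also satisfies \eqref{entries}.

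\textbf{3. Counting poles.} Let the subscript $1$ denote the value at $\zeta=1$, and put
\[
E=(1+\tT_1Z_{\mathrm{cl},1})(S-S_1),\qquad X=\tT_1(\Zc-Z_{\mathrm{cl},1})+E\Zc .
\]
Since $1+\tT_1Z_{\mathrm{cl},1}$ is the inverse of $1-S_1Z_{\mathrm{cl},1}$, we have
\begin{equation}\label{pert}
\tT=(1-X)^{-1}(\tT_1+E).
\end{equation}
In the whole disc $|\zeta|<8$, Lemma~\ref{lem:S} gives $\|S-S_1\|\lesssim r/|\tau_m|\lesssim\|D^{-1}\|^{-2}$. Lemma~\ref{lem:high}(iii) and Cauchy's estimate show that $\Zc$ and $D^{-1}(\Zc-Z_{\mathrm{cl},1})D^{-1}$ are bounded. Also $D\tT_1D$ is bounded. Hence $DXD^{-1}$ and $D(\tT_1+E)D$ are bounded and holomorphic in the disc.

Thus every entry of $D\tT D$ is a bounded holomorphic function divided by $\det(1-X)$. This determinant is bounded and equals one at $\zeta=1$. By Jensen's formula it has a bounded number of zeros in $|\zeta|\le6$. Dividing by them and using Harnack's inequality, we find an annulus of fixed width, centred at zero and contained in $3\le|\zeta|\le4$, on which it is bounded below. Cauchy's formula in this annulus splits the entry with indices $c,c'$ into a bounded holomorphic function inside and a rational function $\vartheta_{cc'}$ of bounded degree, which is $O(1/|\zeta|)$ outside. By Step~2 the poles of $\vartheta_{cc'}$ lie in $\Re\zeta<0$, and
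\[
|\vartheta_{cc'}(\zeta)|\lesssim(\Re\zeta)^{-b_c-b_{c'}}\qquad\text{for all }\Re\zeta>0 .
\]

\textbf{4. Conclusion.} Insert the second identity \eqref{two} into \eqref{rest}, and consider first the terms coming from $\tT$. If $c$ and $c'$ are closed, we apply Lemma~\ref{lem:rat}(ii) to $\vartheta_{cc'}$ and $H=h\otimes(\hat u_c\otimes\hat v_{c'})$. The bounded part of the entry is harmless.

All other terms are estimated by the Cauchy--Schwarz inequality, after pairing with two vectors. If exactly one channel is open, then the entry is bounded in $L^2([-\ii,\ii])$ by Lemma~\ref{lem:rat}(i), the open factor is in $L^2$, and the closed factor is in $L^\infty$. If both are open, then the entry is in $L^\infty$ and both factors are in $L^2$. The same bounds show that, for open $c$, the functions
\[
\sum_{c'}(D\tT D)_{cc'}\int\hat v_{c'}f\qquad\text{and}\qquad\sum_{c'}(D\tT D)_{c'c}\int\hat u_{c'}f
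\]
have $L^2$-norm at most $C\|f\|$. Since $Y'$ is bounded and involves only open channels, this controls the term $\tT Y'\tT$.\qed

\subsection{Proof for bounded $|\tau_m|$}

If $l\ge1$, the resolvent is bounded on the contour and there is nothing to prove. Let $l=0$. By compactness and a further partition of unity, it suffices to treat a cutoff supported in an arbitrarily small, fixed neighbourhood of a given point $\lambda_*\in\ii\R$.

We now call a channel \emph{open} if it lies on an external edge and $\Re\nu_c\to0$ as $\lambda\to\lambda_*$. On each edge the remaining functions $u_c$ span the solutions of a differential equation with coefficients holomorphic near $\lambda_*$. Its characteristic polynomial is $p_j-\lambda$ on an internal edge. On an external edge it is the factor of $p_j-\lambda$ whose roots at $\lambda_*$ have negative real part. We replace these $u_c$ by the standard fundamental system, and do the same for the $v_c$. The new functions, called \emph{closed}, are holomorphic near $\lambda_*$ with values in $\cH$, and linearly independent at $\lambda_*$. Formula \eqref{res} holds with a new matrix $\Theta$, whose entries are meromorphic functions of a root of $\lambda-\lambda_*$.

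Let $\lambda=\lambda_*+\sigma$ with $\sigma\downarrow0$. If an open channel tends to a root of multiplicity $n$, then $\Re\nu_c\lesssim\sigma^{1/n}$ and $|\nu_c'|\asymp\sigma^{1/n-1}$. Hence $\sigma w_c^2\gtrsim1$. Its distance to the other roots is $\gtrsim\sigma^{1/n}$, so that $|\nu_c-\nu_{c'}|\gtrsim|\nu_c+\bar\nu_{c'}|$ for different open outgoing channels on one edge. By Cauchy's determinant formula the normalized open functions $u_c/w_c$ are uniformly linearly independent. They tend weakly to zero, and so they are asymptotically orthogonal to the closed functions. The same holds for the $v_c$. Therefore \eqref{kreiss} implies
\begin{equation}\label{ray}
\sigma\|u_c\|\|v_{c'}\||\Theta_{cc'}|\lesssim1 .
\end{equation}

If $c$ is open and $c'$ is closed, this gives $\Theta_{cc'}=O(\sigma^{-1/2})$, which just fails to be square integrable. We improve it by the Abel ergodic theorem \cite[Section~VIII.4]{Yosida}: on a reflexive space, a bounded family $\sigma R(\lambda_*+\sigma)$ converges strongly as $\sigma\downarrow0$. This applies to $L$ and $L_0$, so $\sigma(R-R_0)f$ converges in norm. Its coefficient at $u_c/w_c$, which is $\sigma w_c\sum_{c'}\Theta_{cc'}\int v_{c'}f$, must then tend to zero. The terms with open $c'$ tend to zero by \eqref{ray} and weak convergence. Taking $f$ from a system dual to the closed functions $v_{c'}(\lambda_*)$, and using \eqref{ray} again, we obtain $\Theta_{cc'}=o(\sigma^{-1/2})$. Passing to adjoints gives the same for closed $c$ and open $c'$.

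The order of a Puiseux series is determined on a ray. Hence, with some $\eta>0$, we have near $\lambda_*$
\[
\Theta_{cc'}=\begin{cases}
O(1),&\text{if both channels are open},\\
O(|\lambda-\lambda_*|^{\eta-1/2}),&\text{if exactly one is open},\\
\mathrm{const}\cdot(\lambda-\lambda_*)^{-1}+O(|\lambda-\lambda_*|^{\eta-1}),&\text{if both are closed}.
\end{cases}
\]
On the line $\sigma=\varepsilon$ the three $O$-terms are locally bounded in $L^\infty$, $L^2$, and $L^1$, respectively, uniformly in $\varepsilon$. They are estimated by Lemma~\ref{lem:carl}, as in Step~4 above. The simple pole and $R_0$ are covered by Lemma~\ref{lem:rat}(ii) with $d=1$. This completes the proof of Proposition~\ref{prop:local}.\qed

\section{Contraction Semigroups}\label{sec:glue}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are standard. Assume (ii). We prove by descending induction on $l=N-1,\dots,0,-1$ that
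\begin{equation}\label{calc}
\|h(L)\|\lesssim\sup_{\Omega_l}\|h\|
\end{equation}
for all matrix-valued rational functions $h$ which are bounded on $\Omega_l$. We may assume that $h(z)=O(|z|^{-2})$. Indeed, $t/(t-z)$ is bounded on $\Omega_l$ uniformly for large $t$, and $tR(t)\to1$ strongly as $t\to\infty$. For such $h$ the residue theorem, applied to the right of the contour, gives
\begin{equation}\label{dunford}
h(L)=\frac1{2\pi\ii}\int_{\partial\Omega_l}h(\lambda)\otimes R(\lambda)\,d\lambda .
\end{equation}

\textbf{1. The coarsest scale.} By Lemma~\ref{lem:high}(i), $Z$ is as small as we please on $\partial\Omega_{N-1}$ if $M$ is large. By Lemma~\ref{lem:S}, $\Theta=(1-SZ)^{-1}S$ is bounded there. Insert \eqref{res} into \eqref{dunford}. The term $R_0$ gives the compression of $h(L_0)$. The other terms are bounded by Lemma~\ref{lem:carl} and the Cauchy--Schwarz inequality. This proves \eqref{calc} for $l=N-1$.

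\textbf{2. From $l$ to $l-1$.} We localize $h$ in the manner of Vitushkin's scheme in rational approximation \cite{Vitushkin}. With $\tau_m$, $r_m$, $\chi_m$ as in Section~\ref{sec:local}, put
\[
\lambda_m=2^{l+1}M\rho_l(\tau_m)+\ii\tau_m,\qquad\varphi_m(z)=\frac{r_m}{\lambda_m-z}.
\]
For $z\in\Omega_l$ and $y=\Im z$ we have $|\lambda_m-z|\gtrsim r_m+|\tau_m-y|$. Hence
\begin{equation}\label{sum}
\sum_m|\varphi_m(z)|^2\lesssim\int_\R\frac{\rho_l(\tau)\,d\tau}{\rho_l(\tau)^2+(\tau-y)^2}\lesssim1,
\end{equation}
because $|\rho_l(\tau)-\rho_l(y)|\le\min(|\tau-y|,|\tau-y|^{l/N})$ and $l<N$. Apply \eqref{calc} to finite columns and rows formed by the $\varphi_m$. This gives
\begin{equation}\label{square}
\sum_m\|\varphi_m(L)f\|^2+\sum_m\|\varphi_m(L)^*f\|^2\lesssim\|f\|^2 .
\end{equation}

Now let $\|h\|\le1$ on $\Omega_{l-1}$, $h=O(|z|^{-2})$, and $\Gamma=\partial\Omega_{l-1}$. We use the identity
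\begin{equation}\label{expand}
\frac1{\lambda-z}=\frac1{\lambda_m-z}+\frac{\lambda_m-\lambda}{(\lambda_m-z)^2}
+\Big(\frac{\lambda_m-\lambda}{r_m}\Big)^2\frac{\varphi_m(z)^2}{\lambda-z}
\end{equation}
and its counterpart with $L$ in place of $z$. It splits the integral \eqref{dunford} over $\Gamma$ as
\begin{equation}\label{split}
h(L)=g(L)+\sum_m\varphi_m(L)J_m\varphi_m(L),
\end{equation}
where
\begin{align*}
g(z)&=\sum_m\frac1{2\pi\ii}\int_\Gamma\chi_m(\tau)h(\lambda)\Big(\frac1{\lambda_m-z}+\frac{\lambda_m-\lambda}{(\lambda_m-z)^2}\Big)d\lambda,\\
J_m&=\frac1{2\pi\ii}\int_\Gamma\chi_m(\tau)\Big(\frac{\lambda_m-\lambda}{r_m}\Big)^2h(\lambda)\otimes R(\lambda)\,d\lambda .
\end{align*}
By Proposition~\ref{prop:local}, $\|J_m\|\lesssim1$. By \eqref{square}, the sum in \eqref{split} is therefore bounded.

The function $g$ is a series in $\varphi_m$ and $\varphi_m^2$. Its coefficients are summable because $h$ decays. So it converges uniformly on $\Omega_l$, the series for $g(L)$ converges in norm, and \eqref{calc} applies to $g$. Let $z\in\partial\Omega_l$. This point lies to the right of $\Gamma$, so that $\int_\Gamma h(\lambda)(\lambda-z)^{-1}d\lambda=0$. Its distance from the part of $\Gamma$ over $\operatorname{supp}\chi_m$ is $\gtrsim r_m$. Hence \eqref{expand} and \eqref{sum} give
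\[
\|g(z)\|\lesssim\sum_m|\varphi_m(z)|^2\lesssim1 .
\]
Since $g$ vanishes at infinity, the maximum principle extends this bound to $\Omega_l$. Thus $\|g(L)\|\lesssim1$, and \eqref{calc} holds for $l-1$.

\textbf{3. The scalar product.} Let $W=(1+L)R(1)$, and let $P$ be a matrix polynomial. Apply \eqref{calc} with $l=-1$ to $h(z)=P((1+z)/(1-z))$, and let $\varepsilon\to0$. We obtain $\|P(W)\|\le C\max_{|z|\le1}\|P(z)\|$, with $C$ independent of $P$ and of its size. By Paulsen's theorem \cite{Paulsen}, an operator with this property is a contraction for an equivalent scalar product. In that scalar product $\|(1+L)\psi\|\le\|(1-L)\psi\|$, that is, $\Re\langle\psi,L\psi\rangle\le0$. The Lumer--Phillips theorem gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
By Lemmas~\ref{lem:res} and~\ref{lem:high}(iv), the condition says that $R(\lambda)$ exists and $\|R(\lambda)\|\lesssim1/\sigma$ for large $\sigma$. Every generator has this property. Conversely, it implies \eqref{kreiss} for $L-\omega$, and Theorem~\ref{thm:main} applies to the polynomials $p_j-\omega$.
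\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
The necessity is Lemma~\ref{lem:S}. Conversely, if $S$ is bounded on the positive ray, it is bounded for all large $|\lambda|$, as in the proof of that lemma. We have $\Re\nu_c\gtrsim\sigma$ on edges of first order, and $\Re\nu_c\gtrsim|\lambda|^{1/n_j}$ on parabolic edges. So $Z$ is small and $\Theta$ is bounded for large $\sigma$. Now \eqref{crit} follows from Lemma~\ref{lem:high}(i).
\end{proof}

\section{The Schr\"odinger Equation}\label{sec:schr}

Let $L=\pm\ii\Delta(A,B)$. We parametrize the right half-plane by $\lambda=\mp\ii k^2$, where $y>0$ and $\pm\kappa>0$. Then $\sigma=2|\kappa|y$, $\nu_c=-\ii k$, and $|q_c|^2=1/(2|k|)$. Every finite endpoint carries one outgoing and one incoming channel. Labelling channels by endpoints, we have
\[
\Lo=q(A+\ii kB),\qquad\Li=q(A-\ii kB),\qquad S=\fS(k),\qquad Z=T(ka),
\]
where $q$ is the common value of the $q_c$.

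\begin{proof}[Proof of Theorem~\ref{thm:sim}]
The Gram matrix of the $u_c$, and also that of the $v_c$, is $G(k)/(2|k|)$. By \eqref{res}, the expression in the theorem equals $\sigma\|R-R_0\|$. By Theorem~\ref{thm:main}, the condition for $\pm\kappa>0$ holds if and only if $\pm\ii\Delta(A,B)$ generates a bounded semigroup. Both conditions together mean that $\ii\Delta(A,B)$ generates a bounded group. By Sz.-Nagy's theorem \cite{Nagy}, a group is bounded if and only if it is similar to a unitary group.
\end{proof}

Let $V_a^+$ be the set of vectors in $V_a$ with positive entries. Arguments like the following one are familiar from difference equations \cite[Chapter~9]{HV} and from the theory of Lee--Yang polynomials \cite{ACV}.

\begin{lemma}\label{lem:tube}
If $\det(1-\fS_\infty T(\theta+\ii ya))\ne0$ for all $\theta\in V_a$ and $y>0$, then $\det(1-\fS_\infty T(\zeta))\ne0$ for all $\zeta\in V_a+\ii V_a^+$.
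\end{lemma}

\begin{proof}
The image of $V_a$ in $(\R/2\pi\Z)^\cI$ is compact. Hence the set of $\eta\in V_a$ for which there is no zero on $V_a+\ii\eta$ is open. One of its components contains the ray $\{ya\mid y>0\}$ and all $\eta\in V_a$ with sufficiently large entries. By Bochner's tube theorem \cite[Theorem~2.5.10]{Hormander}, the reciprocal of the determinant extends holomorphically to the tube over the convex hull of this component. The convex hull contains $V_a^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schr}]
By Lemma~\ref{lem:S}, each of the four statements implies that $\fS_\infty$ exists. Then $\fS(k)=\fS_\infty+O(1/|k|)$. Choose $Y\ge1$ so large that $\Theta$ is bounded for $y\ge Y$. For $y\le Y$ and large $\sigma$ we have $|\kappa|\asymp|k|$, and the numbers $\sigma^{1/2}w_c$ are comparable to the entries of $D_y$. By Theorem~\ref{thm:gen}, $\pm\ii\Delta(A,B)$ is a generator if and only if, for large $\omega$,
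\begin{equation}\label{strip}
D_y\big(1-\fS(k)T(ka)\big)^{-1}\fS(k)D_y\quad\text{is bounded for }0<y\le Y,\ \pm\kappa y\ge\omega .
\end{equation}
In this region $\|D_y^{-1}\|^2\|\fS(k)-\fS_\infty\|\lesssim1/\omega$. We use the identity \eqref{pert}, now with $Z$ kept fixed, so that $X=EZ$. The matrix $D_yXD_y^{-1}$ is $O(1/\omega)$. After increasing $\omega$ we may therefore replace $\fS(k)$ by $\fS_\infty$ in \eqref{strip}, and conversely.

For fixed $y$, the points $\kappa a$ with $\pm\kappa\ge\omega/y$ are dense in $V_a$ modulo $2\pi$, by Kronecker's theorem. The bound passes to the closure. So does invertibility, since $(1-SZ)^{-1}=1+\Theta Z$. Thus \eqref{strip} is equivalent to (iv) for either sign, and (i), (ii), (iv) are equivalent.

The identity $\fS(k)\fS(-k)=1$ gives $\fS_\infty^2=1$. Hence the boundary conditions $(1-\fS_\infty,1+\fS_\infty)$ have the constant scattering matrix $\fS_\infty$. By what we have just shown, (iii) implies (iv). Conversely, $yG(k)\le CD_y^2$, so that (iv) implies (iii) by Theorem~\ref{thm:sim}.

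Finally, assume (iv) and let $a'\in V_a^+$. By Lemma~\ref{lem:tube}, every entry of $(1-\fS_\infty T(\zeta))^{-1}\fS_\infty$ is holomorphic on $V_a+\ii V_a^+$. Let $m(\eta)$ be the supremum of its modulus on $V_a+\ii\eta$. By the three lines theorem $m$ is convex, and it is bounded when all entries of $\eta$ are large. Hence it does not increase in directions from $V_a^+$. Choose $t>0$ with $a'-ta\in V_a^+$. Then $m(ya')\le m(tya)$. Since $V_{a'}\subset V_a$, statement (iv) holds for $a'$.
\end{proof}

\begin{example}
On two internal edges impose
\[
\psi_1'(0)=0,\qquad\psi_2(0)=\psi_1(0),\qquad\psi_1(a_1)=\psi_2(a_2)=0 .
\]
The matrix $\fS$ is constant, so the heat equation is well posed for all lengths. With $z_j=\e^{\ii\zeta_j}$, the diagonal blocks of $(1-\fS T(\zeta))^{-1}\fS$ have the denominators $1+z_1^2$ and $1-z_2^2$. The largest entry of the off-diagonal block is $2(1+z_1^2)^{-1}(1-z_2^2)^{-1}$. Hence (iv) holds if and only if the two denominators have no common zero on $V_a$. Thus the Schr\"odinger equation is well posed if and only if $a_1/a_2$ is a rational number with odd denominator. In this case $\Delta$ is similar to a self-adjoint operator.
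\end{example}

\begin{example}\label{ex:dio}
Take $p_1=p_2=\ii\mu^4$ on two internal edges. Impose $\psi_j(a_j)=\psi_j''(a_j)=0$ and
\[
\psi_1'(0)=\psi_1'''(0)=\psi_2(0)=0,\qquad\psi_2''(0)=\psi_1(0).
\]
The resolvent is triangular, and its diagonal blocks have norm at most $1/\sigma$. Expand in $\cos k_mx$ and $\sin l_nx$, where $k_m=(m+\frac12)\pi/a_1$ and $l_n=n\pi/a_2$. The off-diagonal block has rank one, and the square of its norm is
\[
\frac4{a_1a_2}\sum_{m\ge0}\frac1{|\lambda-\ii k_m^4|^2}\sum_{n\ge1}\frac{l_n^2}{|\lambda-\ii l_n^4|^2}.
\]
Without the term nearest to $\lambda$, the two sums are $O(|\lambda|^{-3/2})$ and $O(|\lambda|^{-1})$. Hence $\sigma\|R(\lambda)\|$ is bounded for $\sigma>\omega$ if and only if the numbers $l_n/(\omega+|k_m^4-l_n^4|)$ are bounded. By Theorem~\ref{thm:main}, the problem is well posed if and only if
\[
\liminf_{m\to\infty}\ m^2\dist\big((m+\tfrac12)a_2/a_1,\Z\big)>0 .
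\]
This holds for almost every ratio of the lengths and fails on a dense $G_\delta$ set.
\end{example}

\section{Generators of Feller Semigroups}\label{sec:feller}

\begin{proof}[Proof of Theorem~\ref{thm:feller}]
If the conditions are reversible, we can multiply each equation \eqref{feller} by a positive constant so that $p_{v,j}=m_j$ does not depend on $v$. Then $\Delta$ is self-adjoint in $\bigoplus_jL^2(I_j,m_jdx)$. Thus (i) implies (ii), which implies (iii) and (iv).

Now assume (iii) or (iv). Then $\Im k^2$ is bounded above on the set of eigenvalues $k^2$ of $-\Delta$. The limit $\fS_\infty$ exists. At a vertex $v$ it sends a wave arriving along $j'$ into the edge $j$ with amplitude
\[
\frac{2p_{v,j'}}{\sum_ip_{v,i}}-\delta_{jj'} .
\]
This number is positive if $j\ne j'$ or if $v$ has degree one.

\textbf{1.} Suppose that $\det(1-\fS_\infty T(\theta+\ii ya))=0$ for some real $\theta$ and some $y>0$. Choose $\kappa_n\to+\infty$ with $\kappa_na\to\theta$ modulo $2\pi$. By Hurwitz's theorem $\det(1-\fS(k)T(ka))$ has zeros $k_n=\kappa_n+\ii y+o(1)$. They give eigenvalues with $\Im k_n^2\to\infty$, which is excluded. By Lemma~\ref{lem:tube}, $1-\fS_\infty T(\zeta)$ is therefore invertible whenever all $\Im\zeta_j>0$. Expressing the waves through their values $f_v$ at the vertices, we conclude that the matrix
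\[
(K(\zeta)f)_v=\sum_{j=\{v,v'\}}p_{v,j}\Big(f_v\cot\zeta_j-\frac{f_{v'}}{\sin\zeta_j}\Big)
\]
is invertible for such $\zeta$.

\textbf{2.} Fix a cycle $C$. For $j\notin C$ let $z_j=\e^{\ii\zeta_j}$ be small. For $j\in C$ put $\zeta_j=st_j$, where $\Im t_j>0$ and $s\downarrow0$. After elimination of the vertices outside $C$, the matrix $K$ becomes $s^{-1}Q(t)+K_0(z)+O(s)$. Here
\[
(Q(t)f)_v=\sum_{j=\{v,v'\}\in C}p_{v,j}(f_v-f_{v'})/t_j,
\]
and $K_0$ is holomorphic near $z=0$. Let $F_v(z)$, $v\in C$, be the row sums of $K_0$. Then $F_v(0)=-\ii\sum_{j\notin C}p_{v,j}$, which is nonzero because $\deg v\ge3$. By the matrix-tree theorem,
\[
\lim_{s\to0}s^{-1}\det\big(Q+sK_0+O(s^2)\big)\prod_{j\in C}t_j=\sum_{j\in C}t_jc_j(z),\qquad c_j=\sum_{v\in C}W_{jv}F_v .
\]
Here $W_{jv}$ is the product, over the vertices $v'\ne v$ of $C$, of the weights $p_{v',i}$, where $i$ is the first edge on the way from $v'$ to $v$ in $C\setminus\{j\}$. We have $c_j(0)\ne0$. By Step~1 and Hurwitz's theorem, the linear form $\sum t_jc_j$ has no zeros with all $\Im t_j>0$. This forces all ratios $c_j/c_{j'}$ to be positive. Being holomorphic in $z$, they are constant.

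\textbf{3.} Let $u$ be any vertex of $C$, and let $j,j'$ be the edges of $C$ at $u$. For $v\ne u$ we have $W_{jv}=p_{u,j'}W_v$ and $W_{j'v}=p_{u,j}W_v$ with some $W_v>0$. With $F=\sum_{v\ne u}W_vF_v$ this gives
\[
c_j=W_{ju}F_u+p_{u,j'}F,\qquad c_{j'}=W_{j'u}F_u+p_{u,j}F .
\]
The numbers $p_{u,j}W_{ju}$ and $p_{u,j'}W_{j'u}$ are the two products in Kolmogorov's criterion for $C$. Suppose that they differ. Since $c_j/c_{j'}$ is constant, it follows that $F$ is a constant multiple of $F_u$. This holds for every choice of $u$.

\textbf{4.} The number $F_v$ is computed from the solution on the edges outside $C$ which equals one at the vertices of $C$. Thus
\[
F_v=F_v(0)+2\ii\sum_{j\notin C}p_{v,j}\beta_{v,j},
\]
where $\beta_{v,j}$ is the amplitude arriving at $v$ along $j$. By the Neumann series, $\beta_{v,j}$ is a sum over walks which start on $C$, use no edge of $C$, and arrive at $v$ along $j$. A walk contributes the product of its variables $z_i$ and of its scattering amplitudes. At a vertex of $C$ it can only be reflected.

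Start at a vertex of $C$ along an edge outside $C$. Proceed without turning back until reaching $C$, a vertex visited before, or a vertex of degree one. In the last two cases return to the starting point along the initial part of the route. Consider the monomial in $z$ belonging to this walk. The only walks with the same monomial are this walk and its reverse, and all their amplitudes are positive. They meet at most two vertices of $C$, while $C$ has at least three. Choose $u$ among the others. Then the monomial occurs in $F$ but not in $F_u$. This contradicts Step~3. Hence Kolmogorov's criterion holds for $C$, and (i) follows.
\end{proof}

\begin{remark}
Vertices of degree two cannot be allowed. Consider a circle of total length $\ell$, with all $\gamma_v=0$ and with unequal weights at exactly one vertex. These conditions are not reversible. The eigenvalue equation is $\cos k\ell=1$, so the spectrum is real.
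\end{remark}

\begin{thebibliography}{99}

\bibitem{ACV} L.~Alon, A.~Cohen, and C.~Vinzant, \textit{Every real-rooted exponential polynomial is the restriction of a Lee--Yang polynomial}, J. Funct. Anal. \textbf{286} (2024), 110226.

\bibitem{BN} N.-E.~Benamara and N.~Nikolski, \textit{Resolvent tests for similarity to a normal operator}, Proc. London Math. Soc. \textbf{78} (1999), 585--626.

\bibitem{EZ} T.~Eisner and H.~Zwart, \textit{Continuous-time Kreiss resolvent condition on infinite-dimensional spaces}, Math. Comp. \textbf{75} (2006), 1971--1985.

\bibitem{EK} K.-J.~Engel and M.~Kramar Fijav\v{z}, \textit{Waves and diffusion on metric graphs with general vertex conditions}, Evol. Equ. Control Theory \textbf{8} (2019), 633--661.

\bibitem{Garnett} J.~B.~Garnett, \textit{Bounded Analytic Functions}, Academic Press, New York, 1981.

\bibitem{HV} J.~K.~Hale and S.~M.~Verduyn Lunel, \textit{Introduction to Functional Differential Equations}, Springer, New York, 1993.

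\bibitem{Hormander} L.~H\"ormander, \textit{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, Amsterdam, 1990.

\bibitem{H1} A.~Hussein, \textit{Maximal quasi-accretive Laplacians on finite metric graphs}, J. Evol. Equ. \textbf{14} (2014), 477--497.

\bibitem{H2} A.~Hussein, \textit{Hidden symmetries in non-self-adjoint graphs}, \texttt{arXiv:2005.05470}.

\bibitem{HKS} A.~Hussein, D.~Krej\v{c}i\v{r}\'ik, and P.~Siegl, \textit{Non-self-adjoint graphs}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2921--2957.

\bibitem{HM} A.~Hussein and D.~Mugnolo, \textit{Laplacians with point interactions -- expected and unexpected spectral properties}, \texttt{arXiv:1906.00475}.

\bibitem{JMZ} B.~Jacob, K.~Morris, and H.~Zwart, \textit{$C_0$-semigroups for hyperbolic partial differential equations on a one-dimensional spatial domain}, J. Evol. Equ. \textbf{15} (2015), 493--502.

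\bibitem{KPS} V.~Kostrykin, J.~Potthoff, and R.~Schrader, \textit{Contraction semigroups on metric graphs}, in \textit{Analysis on Graphs and its Applications}, Proc. Sympos. Pure Math. Vol.~77, Amer. Math. Soc., Providence, RI, 2008; \texttt{arXiv:0712.0914}.

\bibitem{Kreiss} H.-O.~Kreiss, \textit{\"Uber Matrizen die beschr\"ankte Halbgruppen erzeugen}, Math. Scand. \textbf{7} (1959), 71--80.

\bibitem{LZM} Y.~Le Gorrec, H.~Zwart, and B.~Maschke, \textit{Dirac structures and boundary control systems associated with skew-symmetric differential operators}, SIAM J. Control Optim. \textbf{44} (2005), 1864--1892.

\bibitem{MNS} D.~Mugnolo, D.~Noja, and C.~Seifert, \textit{Airy-type evolution equations on star graphs}, Anal. PDE \textbf{11} (2018), 1625--1652.

\bibitem{Naboko} S.~N.~Naboko, \textit{Conditions for similarity to unitary and self-adjoint operators}, Funct. Anal. Appl. \textbf{18} (1984), 13--22.

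\bibitem{NT} N.~Nikolski and S.~Treil, \textit{Linear resolvent growth of rank one perturbation of a unitary operator does not imply its similarity to a normal operator}, J. Anal. Math. \textbf{87} (2002), 415--431.

\bibitem{Packel} E.~W.~Packel, \textit{A semigroup analogue of Foguel's counterexample}, Proc. Amer. Math. Soc. \textbf{21} (1969), 240--244.

\bibitem{Paulsen} V.~I.~Paulsen, \textit{Every completely polynomially bounded operator is similar to a contraction}, J. Funct. Anal. \textbf{55} (1984), 1--17.

\bibitem{Nagy} B.~Sz.-Nagy, \textit{On uniformly bounded linear transformations in Hilbert space}, Acta Sci. Math. (Szeged) \textbf{11} (1947), 152--157.

\bibitem{Vitse} P.~Vitse, \textit{Functional calculus under Kreiss type conditions}, Math. Nachr. \textbf{278} (2005), 1811--1822.

\bibitem{Vitushkin} A.~G.~Vitushkin, \textit{The analytic capacity of sets in problems of approximation theory}, Russian Math. Surveys \textbf{22} (1967), no.~6, 139--200.

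\bibitem{Yosida} K.~Yosida, \textit{Functional Analysis}, 6th ed., Springer, Berlin, 1980.

\end{thebibliography}
\end{document}
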